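\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem*{thmm*}{Main Theorem}
\theoremstyle{definition}
  \newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\dd{{\mathrm d}}
\newcommand\pl{\partial}
\newcommand\CD{\mathcal{D}}
\newcommand\CE{\mathcal{E}}
\newcommand\CF{\mathcal{F}}
\newcommand\CH{\mathcal{H}}
\newcommand\CV{\mathcal{V}}
\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\BS{\mathbb{S}}
\newcommand\BP{\mathbb{P}}
\DeclareMathOperator{\sfa}{\mathsf f}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Dirac Spectral Flow for Almost Every Contact Form]{Dirac Spectral Flow on Contact Three Manifolds:\\ Almost Every Contact Form}
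\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a contact form on a closed three manifold, and let $\CD$ be a spin-c Dirac operator. The spectral flow from $\CD$ to $\CD-\frac{ir}{2}\cl(a)$ is known up to an error of order $r$. We prove that once $a$ is multiplied by a random positive function, the spectral flow agrees with an explicit quadratic polynomial in $r$ to much higher accuracy. For a random factor of finite smoothness the error is $O(r^{1-\delta})$ with $\delta>0$. For a smooth one it is $O(r^{1-\delta(r)})$, where $\delta(r)\to0$ may be prescribed at will. Nothing is assumed about the contact structure or the Reeb flow, and one null set serves for all metrics and all Dirac operators.
\end{abstract}

\maketitle

\section{Introduction}
A contact form $a$ on a three manifold deforms a spin-c Dirac operator $\CD$ into the family $\CD_r=\CD-\frac{ir}{2}\cl(a)$, $r\geq0$. Tsai \cite{T2} computed the spectral flow of this family up to $O(r(\log r)^{9/2})$ when $a$ is a Thurston--Winkelnkemper form. For such forms the spectral flow can jump by a multiple of $r$ (Remark \ref{rmk_TW}), so a polynomial cannot in general approximate it to within $o(r)$.

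We show that a small random rescaling of $a$ removes the jumps and lowers the error by more than any power of $\log r$. This holds for every contact structure. The proof follows the Reeb flow only for a bounded time; concentration of measure takes the place of long time dynamics.

\subsection{Dirac spectral flow}
Let $Y$ be a closed, connected, oriented three manifold. A \emph{spin-c Dirac operator} $\CD$ is specified by smooth data: a metric, a spinor bundle $\BS$ with Clifford action $\cl$, and a unitary connection $A$ on $\det\BS$. As in \cite{T2}, $\cl(v)^2=-|v|^2$, and $\cl(e_1)\cl(e_2)\cl(e_3)=1$ for an oriented orthonormal frame. The metric identifies vectors with $1$-forms.

For a real $1$-form $a$, let $\sfa_a(\CD,r)$ be the net number of eigenvalues of $\CD_s$ that pass from negative to non-negative as $s$ runs from $0$ to $r$. In his proof of the Weinstein conjecture, Taubes \cite[Proposition 5.5]{Ta} showed that
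\begin{align}\label{eqn_Taubes}
\sfa_a(\CD,r)=\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a+O(r^{\frac32+\delta})\qquad\text{for some }\delta<\tfrac12 .
\end{align}
By the Atiyah--Patodi--Singer theorem, the error is the reduced eta invariant of $\CD_r$ plus an affine function of $r$.

\subsection{Contact three manifolds}
Suppose now that $a\wedge\dd a>0$. The unit vector field $\nu=*\dd a/|\dd a|$ points along the Reeb flow. Put
\begin{align*}
W_a(\CD,r)=\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a+\frac{r}{16\pi^2}\int_Ya\wedge iF_A-\frac{r}{32\pi^2}\int_Y|\dd a|\,\nu\wedge\dd\nu .
\end{align*}
If the metric is \emph{adapted}, meaning $|a|=1$ and $\dd a=2*a$, the linear term is $\frac{r}{16\pi^2}\int_Ya\wedge(iF_A-\dd a)$.

For adapted metrics, Tsai \cite{T1} lowered the error in \eqref{eqn_Taubes} to $r^{3/2}(\log r)^{-1/2}$, and then in \cite{T2} to $r(\log r)^{9/2}$ for Thurston--Winkelnkemper forms. Savale \cite{S1} proved the bound $O(r)$ for all contact forms and metrics. For metrics with $|\dd a|$ constant he went on to identify the linear term \cite{S2,S3}. By \cite{S3}, what remains after subtracting it is
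\begin{itemize}
\item $o(r)$ if the closed Reeb orbits form a null set;
\item $O(r/\log r)$ if the Reeb flow is Anosov;
\item $O(r^{1-\delta})$ for quotients of Diophantine ellipsoids.
\end{itemize}
These are the best published estimates known to us. The logarithm comes from the Ehrenfest time. It also appears in the theorem of Canzani and Galkowski \cite{CG}, who gain a small power of a logarithm in the Weyl law for the Laplacian of a typical $C^k$ metric.

Let $\Delta$ be the non-negative Laplacian of a fixed smooth metric on $Y$.

\begin{thmm*}
Let $a$ be any smooth contact form on $Y$, for instance a Thurston--Winkelnkemper form.
\begin{enumerate}
\item Let $s\geq30$, and let $f$ be the centered Gaussian random function with covariance $(1+\sqrt\Delta)^{-2s}$; it is of class $C^k$ for $k<s-3$. Almost surely, for every spin-c Dirac operator $\CD$ and every $\varepsilon>0$,
\[ \sfa_{e^fa}(\CD,r)=W_{e^fa}(\CD,r)+O\big(r^{1-\frac1s+\varepsilon}\big) .\]
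\item Let $\delta(r)$ be any positive function that tends to $0$. There is a centered Gaussian random function $f\in C^\infty(Y)$, whose law does not depend on $a$, such that almost surely, for every spin-c Dirac operator $\CD$,
\[ \sfa_{e^fa}(\CD,r)=W_{e^fa}(\CD,r)+O\big(r^{1-\delta(r)}\big) .\]
\end{enumerate}
\end{thmm*}

Every neighborhood of $f=0$ has positive probability. So the forms that satisfy (ii) are $C^\infty$-dense among the forms defining any given contact structure, and their error may be taken to be, say, $O(r^{1-1/\log\log\log r})$. Since the metric is part of $\CD$, assertion (ii) covers all metrics adapted to $e^fa$. We do not obtain a fixed power saving for smooth $f$; see Remark \ref{rmk_open}.

\subsection{Random contact forms}
Let $\{u_j\}$ be a real orthonormal eigenbasis with $\Delta u_j=\omega_j^2u_j$, $\omega_j\geq0$. Let $\xi_j$ be independent standard Gaussians, and consider
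\begin{align}\label{eqn_f}
f=\sum_j\sigma_j\xi_ju_j ,\qquad\text{where }\sigma_j>0\text{ and }\sum_j\sigma_j^2(1+\omega_j)^{24}<\infty .
\end{align}
Almost surely $f$ lies in the Sobolev space $H^{12}\subset C^{10}$. Suppose that $\Lambda(r)$ is a non-decreasing function such that, for large $r$,
\begin{align}\label{eqn_Lambda}
\sigma_j\geq\frac1r\ \text{ whenever }\omega_j\leq\Lambda(r),\qquad \Lambda(r)\leq r^{\frac1{30}},\qquad \frac{\log\Lambda(r)}{\log\log r}\to\infty .
\end{align}
Thus $\CD_r$ is sensitive to the randomness at all frequencies up to $\Lambda(r)$. Both parts of the Main Theorem follow from the next statement.

\begin{thm}\label{thm_general}
Let $a$ be a contact form of class $C^{10}$, and let $f$ and $\Lambda$ satisfy \eqref{eqn_f} and \eqref{eqn_Lambda}. Almost surely, for every spin-c Dirac operator $\CD$ and every $\varepsilon>0$, there is a constant $c$ such that
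\[ \big|\sfa_{e^fa}(\CD,r)-W_{e^fa}(\CD,r)\big|\leq c\,r\,\Lambda(r)^{-1+\varepsilon}\qquad\text{for }r\geq c .\]
\end{thm}

\subsection{Contents of this paper}
\S\ref{sec_basic} collects estimates on eigensections. They are versions, for arbitrary metrics, of estimates in \cite{T1}. It ends with the two theorems from which Theorem \ref{thm_general} is deduced.

\S\ref{sec_second} expresses $\sfa_a-W_a$ through the eigenvalues near zero. It combines a rescaling expansion, as in \cite{S1,S2}, with a local form of the gauge argument of Vafa and Witten \cite{VW}, which was brought to this problem in \cite{T2}.

\S\ref{sec_tube} contains the main analytic step. An arbitrary change of the operator in a tube of radius $\ell$ around a Reeb segment affects only about $r\ell^2$ of the small eigenvalues.

In \S\ref{sec_random} we cut $Y$ into about $\ell^{-2}$ such tubes, with $\ell\approx\Lambda^{-1}$. They carry independent random variables, so eigenvalue counts fluctuate by about $r\ell^2\cdot\ell^{-1}=r\ell$. Rank bounds are used in this way in random matrix theory; see \cite{GL}. The typical counts in different intervals are then compared by translating the random variables, as in Wegner's estimate \cite{W}. Splitting off an independent Gaussian piece at each scale is a device from \cite{BS}.

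\S\ref{sec_proof} proves the Main Theorem. The computations on local models are in the appendix.

\begin{rmk}
The letter $c$ denotes a large constant that is independent of $r$ and may grow from line to line; $c_N$ depends on $N$ as well. We have not tried to optimize the number $30$.
\end{rmk}

\section{Small Eigenvalues of the Dirac Operator}\label{sec_basic}

\subsection{Conventions}
Put $\gamma=-i\cl$. The $\gamma_j=\gamma(e_j)$ are the Pauli matrices. Write $H=\CD_r=\CD+\frac r2\gamma(a)$, and let $\nabla$ be its spin-c connection, including the term $-\frac{ir}2a$. For a function $u$ and a vector field $v$,
\begin{gather}
H^2=\nabla^*\nabla-\tfrac r2|\dd a|\,\gamma(\nu)+O(1) ,\label{eqn_W}\\
[H,u]=i\gamma(\dd u) ,\qquad H\gamma(v)+\gamma(v)H=2i\nabla_v+O(\|v\|_{C^1}) ,\label{eqn_comm}
\end{gather}
where the error terms are endomorphisms that do not depend on $r$.

Let $\{\psi_k\}$ be an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_k$, and let $\Pi_E$ be the spectral projection for $[-E,E]$. For an interval $I$, we write $n_H(I)$ for the number of eigenvalues in $I$, and $I^\epsilon$ for the closed $\epsilon$-neighborhood of $I$. Norms without a subscript are $L^2$ norms or operator norms.

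A family of pairs $(a,\CD)$ on a fixed Hermitian bundle $\BS$ is \emph{bounded} if $a$ is bounded in $C^{10}$, the data $(\gamma,A)$ are bounded in $C^{20}$, and $a\wedge\dd a$ and $|\det\gamma|$ are bounded below. All constants in \S\S\ref{sec_basic}--\ref{sec_tube} are uniform over a bounded family.

We use two standard facts. The first is finite propagation speed: if $\hat F$ is a finite measure supported in $[-t,t]$, then $F(H)$ enlarges supports by a distance of at most $t$. The second is Rellich's theorem \cite[Ch.~VII]{K}: along an analytic path of Dirac operators the eigenvalues can be labelled analytically, and their derivatives are $\langle\psi_k,\dot H\psi_k\rangle$.

\subsection{Estimates on eigensections}
Let $P=\frac12(1-\gamma(\nu))$.

\begin{lem}\label{lem_beta}
There is a constant $c_1$ with the following property. Let $r\geq c_1^2$ and $1\leq E\leq E_r:=r^{1/2}/c_1$. Then every $\psi\in\Ran\Pi_E$ of unit norm satisfies
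\[ \|\nabla\psi\|\leq cr^{\frac12},\qquad \|P\psi\|\leq cr^{-\frac12},\qquad \|\nabla(P\psi)\|\leq c,\qquad \|\nabla_\nu\psi\|\leq cE .\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eqn_W}. Since $P$ commutes with $\gamma(\nu)$, it implies $\|[H^2,P]\psi\|\leq cr^{1/2}$. Put $\beta=P\psi$. By \eqref{eqn_W} again, and because $H^2$ preserves $\Ran\Pi_E$,
\begin{align*}
\|\nabla\beta\|^2+c^{-1}r\|\beta\|^2\leq\|H\beta\|^2&=\langle\beta,PH^2\psi+[H^2,P]\psi\rangle\\
&\leq\|\beta\|\big(E^2\|P\Pi_E\|+cr^{\frac12}\big) .
\end{align*}
Take the supremum over $\psi$. If $c_1$ is large, we get $\|P\Pi_E\|\leq cr^{-1/2}$, and then $\|\nabla\beta\|\leq\|H\beta\|\leq c$. Finally, \eqref{eqn_comm} gives $2i\nabla_\nu\psi=H\psi-2H\beta+\gamma(\nu)H\psi+O(1)\psi$.
\end{proof}

For a vector field $v$, the endomorphism $O=\gamma(v)-\langle v,\nu\rangle$ obeys $(1-P)O(1-P)=0$. Hence
\begin{align}\label{eqn_pol}
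\big\|\Pi_E\big(\gamma(v)-\langle v,\nu\rangle\big)\Pi_E\big\|\leq cr^{-\frac12}\sup|v|\qquad\text{for }E\leq E_r .
\end{align}

\begin{lem}\label{lem_dos}
For $r\geq c$, $E\geq1$ and $p\in Y$, we have $\sum_{|\lambda_k|\leq E}|\psi_k(p)|^2\leq c(rE+E^3)$.
\end{lem}

\begin{proof}
Evaluation at $p$ has rank at most two. So it suffices to bound $|\psi(p)|^2$ for $\psi\in\Ran\Pi_E$ of unit norm. Put $\mu=(r+E^2)^{-1/2}$. In the radial gauge, and after dilating $B(p,\mu)$ to unit size, $\mu H$ has coefficients bounded in $C^2$. The interior elliptic estimate gives
\[ |\psi(p)|^2\leq c\mu^{-3}\sum_{j=0}^2\|(\mu H)^j\psi\|^2_{L^2(B(p,\mu))} .\]
If $E>E_r$, the right side is at most $cE^3$.

Let $E\leq E_r$. In a flow box of $\nu$ of fixed size, the ball lies in a slab of thickness $c\mu$. On each flow line of the box, $\sup|\psi|^2\leq c\int(|\psi|^2+|\psi||\nabla_\nu\psi|)$. By Lemma \ref{lem_beta}, $\|\psi\|^2_{L^2(B(p,\mu))}\leq c\mu E$. The same holds for $\mu H\psi$ and $(\mu H)^2\psi$. Thus $|\psi(p)|^2\leq c\mu^{-2}E\leq crE$.
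\end{proof}

Summing over dyadic ranges, we obtain for $r^{-1/2}\leq\mu\leq1$
\begin{align}\label{eqn_dos}
\sum_k(1+\mu|\lambda_k|)^{-4}|\psi_k(p)|^2\leq c\,r/\mu .
\end{align}

\subsection{Change of the metric}
On a fixed bundle $\BS$, the isomorphism $\gamma$ from $T^*Y$ to the traceless Hermitian endomorphisms determines the metric. Put $d(\CD,\CD')=\|\gamma-\gamma'\|_{C^1}+\|A-A'\|_{C^0}$.

\begin{lem}\label{lem_stable}
Let $r\geq c$, $1\leq E\leq E_r/c$, and $d(\CD,\CD')+|r-r'|\leq1/c$. For every interval $I\subset[-E,E]$,
\[ n_{\CD'_{r'}}(I^\epsilon)\geq n_{\CD_r}(I),\qquad\text{where }\epsilon=c\big(E\,d(\CD,\CD')+|r-r'|\big) .\]
\end{lem}

\begin{proof}
Changing $r$ is a perturbation of norm at most $c|r-r'|$, so let $r'=r$. Write $d=d(\CD,\CD')$. Join the data $(\gamma,A)$ and $(\gamma',A')$ by a segment. Conjugate by the square root of the volume density, so that all the operators act on one Hilbert space. Then $\dot H=\sum_jQ_j\nabla_j+Q_0$, with $\|Q\|_{C^1}+\|Q_0\|_{C^0}\leq cd$.

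As $1-P$ has rank one, we can write $Q_j=v_j+PQ_j'+Q_j''P$ with a complex vector field $v$. Let $\psi$ be a unit eigensection with eigenvalue in $[-2E,2E]$. By \eqref{eqn_comm}, $|\langle\psi,\nabla_v\psi\rangle|\leq cEd$. The other terms contribute at most
\[ cd\big(\|P\psi\|\,\|\nabla\psi\|+\|\nabla(P\psi)\|+1\big)\leq cd .\]
So these eigenvalues move with speed at most $cEd$.
\end{proof}

\subsection{The two main steps}
Fix a real even function $\phi\neq0$ with $0\leq\hat\phi\in C_c^\infty(-\frac12,\frac12)$. Put
\[ q=-(\phi^2)' ,\qquad \rho(x)=q(x)/x .\]
These are Schwartz functions with Fourier transforms supported in $[-1,1]$, and $\rho$ is even. Since $\int\rho=\int(\phi(0)^2-\phi^2)x^{-2}\dd x>0$, we can scale $\phi$ so that $\int\rho=1$. The function
\[ h(x)=1_{[0,\infty)}(x)-\int_{-\infty}^x\rho \]
decreases rapidly, and is odd away from $0$.

\begin{thm}\label{thm_det}
For every bounded family there are constants $\mu_0\in(0,1]$ and $c$ such that, for $r\geq c$,
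\[ \big|\sfa_a(\CD,r)-W_a(\CD,r)-\Tr h(\mu_0\CD_r)\big|\leq cr^{\frac{29}{30}} .\]
\end{thm}

By \eqref{eqn_dos}, the trace is $O(r)$. So Theorem \ref{thm_det} contains the main theorem of \cite{T2}, in the sharper form due to Savale \cite{S1}. The second step says that the small eigenvalues of a random form are evenly spread, which will make the trace small.

\begin{thm}\label{thm_equi}
Let $a$, $f$ and $\Lambda$ be as in Theorem \ref{thm_general}, and fix $0<\eta<\frac1{10}$. For given $r$, write
\[ \Lambda=\Lambda(\lceil r\rceil),\qquad L=\Lambda^\eta,\qquad \ell=L/\Lambda .\]
Almost surely, every $\CD$ admits a constant $c$ with the following property. For $r\geq c$, the operator $H=\CD+\frac r2\gamma(e^fa)$ satisfies
\begin{align}\label{eqn_equi}
n_H(I)\leq n_H(J)+c\,r\ell L^7
\end{align}
for all closed intervals $I,J\subset[-L,L]$ with $|J|\geq|I|+c\ell$.
\end{thm}

\section{The Second Term of the Spectral Flow}\label{sec_second}
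This section proves Theorem \ref{thm_det}. We study the traces $\Tr q(\mu\CD_r)$ by one method for $\mu$ up to about $r^{-1/2}$, and by another for larger $\mu$. Choose $\mu_0$ so small that each ball of radius $2\mu_0$ lies in a flow box of $\nu$, and that the next lemma holds.

\subsection{Short scales}
Put $Z(\mu)=\Tr q(\mu\CD_r)-\Tr q(\mu\CD)$ and $\tau=\mu^2r/2$. The following is proved in \S\ref{ap_local}.

\begin{lem}\label{lem_local}
There is a continuous function $\kappa$ on $[0,\infty)$, depending only on $\phi$, with $\kappa(x)=O(x)$ as $x\to0$, such that the following hold for $0<\mu\leq\mu_0$ and $r\geq0$.
\begin{enumerate}
\item $\mu\Tr\big(\gamma(a)\rho(\mu\CD_r)\big)\to\frac1{8\pi^2}\int_Ya\wedge(r\,\dd a+iF_A)$ as $\mu\to0$, uniformly for bounded $r$.
\item $|\Tr q(\mu\CD)|\leq c/\mu$.
\item $\big|Z(\mu)-\frac r2\int_Y\kappa(\tau|\dd a|)\,|\dd a|\,\nu\wedge\dd\nu\big|\leq c\,r\mu(1+\tau)^6$.
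\end{enumerate}
\end{lem}

\subsection{Long scales}
\begin{lem}\label{lem_VW}
For $r\geq c$, $r^{-1/2}\leq\mu\leq\mu_0$ and any $N$,
\[ |\Tr q(\mu H)|\leq c\,r^{\frac12}\mu^{-1}+c_Nr^{\frac32}(\mu^2r)^{-N} .\]
\end{lem}

\begin{proof}
By a partition of unity it is enough to bound $\Tr(\chi q(\mu H))$, where the real function $\chi$ is supported in a ball of radius $\mu_0$. Choose a real function $z$, bounded in $C^1(Y)$, with $\nu(z)=1$ on the concentric ball of radius $2\mu_0$. Put $\Phi=\phi(\mu H)$. Since $\chi$ and $z$ commute,
\begin{align}\label{eqn_VW}
0=\Tr(\chi[\Phi^2,z])=2i\,\mathrm{Im}\Tr(\Phi\chi[\Phi,z]) .
\end{align}

Let $g_k(\lambda)=(\phi(\mu\lambda)-\phi(\mu\lambda_k))/(\lambda-\lambda_k)$. By \eqref{eqn_comm},
\[ [\Phi,z]\psi_k=g_k(H)(H-\lambda_k)z\psi_k=i\,g_k(H)\gamma(\dd z)\psi_k .\]
The Fourier transform of $g_k$ is supported in $[-\mu,\mu]$, so $g_k(H)\chi\psi_k$ is supported where $\nu(z)=1$. With $O=\gamma(\dd z)-\nu(z)$, it follows that
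\[ \langle\chi\psi_k,g_k(H)\gamma(\dd z)\psi_k\rangle=\mu\phi'(\mu\lambda_k)\langle\chi\psi_k,\psi_k\rangle+\epsilon_k ,\qquad \epsilon_k=\langle\chi\psi_k,g_k(H)O\psi_k\rangle .\]
Since $2\phi\phi'=-q$, equation \eqref{eqn_VW} yields
\begin{align}\label{eqn_VW2}
\mu\,|\Tr(\chi q(\mu H))|\leq2\sum_k|\phi(\mu\lambda_k)|\,|\epsilon_k| .
\end{align}

We have $|g_k|\leq c\mu$, so $|\epsilon_k|\leq c\mu$ for every $k$. By Lemma \ref{lem_dos}, the terms with $|\lambda_k|>E_r/2$ add up to at most $c_N\mu r^{3/2}(\mu^2r)^{-N}$.

Suppose that $|\lambda_k|\leq E_r/2$, and write $\Pi=\Pi_{E_r}$. By \eqref{eqn_pol}, $\|g_k(H)\Pi O\psi_k\|\leq c\mu r^{-1/2}$. On the range of $1-\Pi$ we have $\|g_k(H)\|\leq cr^{-1/2}$. Moreover,
\[ \|(1-\Pi)\chi\psi_k\|\leq cr^{-\frac12}\|(H-\lambda_k)\chi\psi_k\|\leq cr^{-\frac12} .\]
Hence $|\epsilon_k|\leq c\mu r^{-1/2}+cr^{-1}\leq c\mu r^{-1/2}$. By \eqref{eqn_dos}, these terms add up to at most $cr^{1/2}$ in \eqref{eqn_VW2}.
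\end{proof}

\subsection{Proof of Theorem \ref{thm_det}}
(\emph{Step 1: an exact formula})\; Write $1_{[0,\infty)}=h+\int_{-\infty}\rho$, and follow the eigenvalues of $\CD_s$. For every $\mu>0$ this gives
\[ \sfa_a(\CD,r)=\Tr h(\mu\CD_r)-\Tr h(\mu\CD)+\frac\mu2\int_0^r\Tr\big(\gamma(a)\rho(\mu\CD_s)\big)\dd s .\]
Note that $\mu\pl_\mu h(\mu x)=-q(\mu x)$. Letting $\mu\to0$ and using Lemma \ref{lem_local}(i), we find
\begin{align}\label{eqn_exact}\begin{split}
\sfa_a(\CD,r)&=\frac{r^2}{32\pi^2}\int_Ya\wedge\dd a+\frac r{16\pi^2}\int_Ya\wedge iF_A\\
&\quad+\Tr h(\mu_0\CD_r)-\Tr h(\mu_0\CD)+\int_0^{\mu_0}Z(\mu)\frac{\dd\mu}\mu .
\end{split}\end{align}
The term $\Tr h(\mu_0\CD)$ is bounded.

\smallskip
(\emph{Step 2: decay of $\kappa$})\; On the round sphere of \S\ref{ap_sphere}, $|\dd a|=2$ and $\int|\dd a|\,\nu\wedge\dd\nu=8\pi^2$. For large $x$, take $r=x^{14}$ and $\mu^2r=x$. Lemma \ref{lem_local}(ii),(iii) and Lemma \ref{lem_VW} with $N=8$ give
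\[ |\kappa(x)|\leq c\big(r^{-\frac12}\mu^{-1}+r^{\frac12}x^{-8}+\mu x^6\big)\leq cx^{-\frac12} .\]
So $\kappa_*=\frac14\int_0^\infty\kappa(x)\,\dd x/x$ converges. It depends only on $\phi$.

\smallskip
(\emph{Step 3: the last integral})\; Split the integral in \eqref{eqn_exact} at $\mu_1=r^{-\frac12+\frac1{30}}$. By Lemma \ref{lem_VW} and Lemma \ref{lem_local}(ii), the part over $[\mu_1,\mu_0]$ is $O(r^{1/2}/\mu_1)=O(r^{29/30})$.

On $(0,\mu_1]$ we have $\tau\leq r^{1/15}$, so the error in Lemma \ref{lem_local}(iii) contributes $O(r^{28/30})$. By Step 2, extending the $\mu$-integral of the main term to $(0,\infty)$ costs $O(r^{29/30})$. Thus
\[ \int_0^{\mu_0}Z(\mu)\frac{\dd\mu}\mu=\kappa_*\,r\int_Y|\dd a|\,\nu\wedge\dd\nu+O(r^{\frac{29}{30}}) .\]

\smallskip
(\emph{Step 4: the constant})\; On the round sphere, $F_A=0$ and $\int a\wedge\dd a=4\pi^2$. We show in \S\ref{ap_sphere} that for even integers $r$,
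\begin{align}\label{eqn_sphere}
\sfa_a(\CD,r)=\frac{r^2}8-\frac r4\qquad\text{and}\qquad\Tr h(\mu_0\CD_r)=O(1) .
\end{align}
Therefore $8\pi^2\kappa_*=-\frac14$, which is the coefficient in $W_a$. \qed

\section{Perturbations Supported in Reeb Tubes}\label{sec_tube}
Let $\varphi_s$ be the flow of $\nu$. A \emph{tube of radius $\ell$} is the $\ell$-neighborhood of an orbit segment $\varphi_{[0,1]}(p)$. The next proposition plays the role of a rank inequality. It puts no restriction on the size of the perturbation inside the tubes.

\begin{prop}\label{prop_tube}
There is a constant $c$ with the following property. Suppose that $r\geq c$, $\ell\geq r^{-1/30}$ and $\log r\leq E\leq1/\ell$. Let $X$ be a union of $m$ tubes of radius $\ell$, and let $V$ be a bounded Hermitian endomorphism of $\BS$ with $|V|\leq\ell$ outside $X$. Then, for every closed interval $I\subset[-E,E]$,
\[ n_{H+V}(I^{2\ell})\geq n_H(I)-c\,m\,r\ell^2E^5 .\]
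\end{prop}

\begin{proof}
Since $n_H(I)\leq crE$, we may assume that $m\leq\ell^{-2}$. Steps 1--3 treat one tube, with initial point $p$. Fix $c_2$ such that $\varphi_{-s}$ maps $B(\varphi_s(p),3\ell)$ into $B(p,c_2\ell/2)$ for $0\leq s\leq1$. Put $B_i=B(p,(c_2+i)\ell)$ and $n=\lceil10E\rceil$.

\smallskip
(\emph{Step 1: restriction to $B_0$ has small rank})\; Let $U=\phi(\ell H)/\phi(0)$. By finite propagation speed,
\[ 1_{B_0}U^n=(1_{B_0}U)(1_{B_1}U)\cdots(1_{B_{n-1}}U) .\]
By \eqref{eqn_dos}, the squared Hilbert--Schmidt norm of each factor is at most $c(r/\ell)(n\ell)^3$. So each factor is the sum of an operator of rank at most $cr\ell^2n^3$ and an operator of norm at most $\frac18$. The product is then within $8^{-n}$ of an operator of rank at most $cr\ell^2n^4$.

Since $\phi/\phi(0)\geq\cos\frac12>\frac12$ on $[-1,1]$, the inverse of $U^n$ on $\Ran\Pi_E$ has norm at most $2^n$. We obtain an operator $F_p$ with
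\[ \operatorname{rank}F_p\leq cr\ell^2E^4\qquad\text{and}\qquad\|1_{B_0}\Pi_E-F_p\|\leq4^{-n} .\]

\smallskip
(\emph{Step 2: waves that avoid $B_0$})\; The subspace
\[ \CV_p=\{\psi\in\Ran\Pi_E:F_pH^j\psi=0\text{ for }0\leq j<n\} \]
has codimension at most $cr\ell^2E^5$ in $\Ran\Pi_E$. For a unit $\psi\in\CV_p$ and $|s|\leq1$, Taylor's formula gives
\begin{align}\label{eqn_avoid}
\|1_{B_0}e^{-isH}\psi\|\leq4^{-n}e^E+\frac{E^n}{n!}\leq2e^{-12E}\leq2r^{-12} .
\end{align}

\smallskip
(\emph{Step 3: transport along the tube})\; Let $0\leq\chi\leq1$ be supported in $B_0$, equal to $1$ on $B(p,c_2\ell/2)$, and such that $|\dd\chi|\leq c/\ell$. Put $\chi_s=\chi\circ\varphi_{-s}$. By \eqref{eqn_comm},
\[ \frac{\dd}{\dd s}\big(e^{-isH}\chi_se^{isH}\big)=e^{-isH}\big(\gamma(\dd\chi_s)-\nu(\chi_s)\big)e^{isH} .\]
By \eqref{eqn_pol}, the compression of this operator to $\Ran\Pi_E$ has norm at most $cr^{-1/2}\ell^{-1}$ for $0\leq s\leq1$. Integrate in $s$, evaluate on $e^{-isH}\psi$, and use \eqref{eqn_avoid}. For a unit $\psi\in\CV_p$ we get
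\[ \int_{B(\varphi_s(p),3\ell)}|\psi|^2\leq\int_Y\chi_s|\psi|^2\leq\int_Y\chi|e^{-isH}\psi|^2+cr^{-\frac12}\ell^{-1}\leq cr^{-\frac12}\ell^{-1} .\]
At most $c/\ell$ of these balls cover the tube of radius $2\ell$.

\smallskip
(\emph{Step 4: test sections})\; Let $\CV$ be the intersection of the spectral subspace of $H$ for $I$ with the $m$ spaces $\CV_p$. Then $\dim\CV\geq n_H(I)-cmr\ell^2E^5$. By Step 3, a unit $\psi\in\CV$ has $L^2$ norm at most $cr^{-1/4}\ell^{-2}$ on the $\ell$-neighborhood of $X$.

Put $\chi_X=\min\{1,\dist(\cdot,X)/\ell\}$, and write $I=[\lambda-d,\lambda+d]$. Then
\[ \|(H+V-\lambda)\chi_X\psi\|\leq d+\ell+cr^{-\frac14}\ell^{-3} ,\qquad\|\chi_X\psi\|\geq1-cr^{-\frac14}\ell^{-2} .\]
Since $d\leq1/\ell$ and $r^{-1/4}\ell^{-3}\leq r^{-7/60}\ell$, for large $r$ we have $\chi_X\psi\neq0$ and
\[ \|(H+V-\lambda)\chi_X\psi\|\leq(d+2\ell)\|\chi_X\psi\| .\]
The min-max principle for $(H+V-\lambda)^2$ gives $n_{H+V}(I^{2\ell})\geq\dim\CV$.
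\end{proof}

\section{Eigenvalue Distribution for a Random Contact Form}\label{sec_random}
This section proves Theorem \ref{thm_equi}. Let $R$ be a large integer and $r\in[R-1,R]$. Put $\Lambda=\Lambda(R)$, $L=\Lambda^\eta$ and $\ell=L/\Lambda$. By \eqref{eqn_Lambda}, $L\geq\log R$. Constants may now depend on $\eta$.

\subsection{Randomness at one scale}
Fix an even function $\zeta\in C_c^\infty(-1,1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $0$. The operator $K=\zeta(\sqrt\Delta/\Lambda)$ fixes the constants. It is a semiclassical pseudodifferential operator with compactly supported symbol \cite[\S14.3]{Z}, so
\begin{align}\label{eqn_K}
|K(x,y)|\leq c_N\Lambda^3(1+\Lambda\dist(x,y))^{-N} ,\qquad |Ku-u|\leq c\Lambda^{-1}\|u\|_{C^1} .
\end{align}
Consider the random function $f''=R^{-1}\sum_j\zeta(\omega_j/\Lambda)\xi_ju_j$.

We use Talagrand's inequality \cite[Proposition 2.1.1]{Tal}: in a product of $M$ probability spaces, the points at Hamming distance at least $m$ from a set $S$ have probability at most $e^{-m^2/M}/\BP(S)$.

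\begin{prop}\label{prop_one}
For every bounded family there is a constant $c$ with the following property. Let $(a^\circ,\CD)$ belong to the family, and let $R\geq c$. Let $I,J\subset[-2L,2L]$ be closed intervals with $|J|\geq|I|+c\ell$. Then $H=\CD+\frac r2\gamma(e^{f''}a^\circ)$ satisfies \eqref{eqn_equi} with probability at least $1-e^{-L^3}$.
\end{prop}

\begin{proof}
(\emph{Step 1: a product space})\; Let $\nu^\circ$ be the unit Reeb direction of $a^\circ$. Cover $Y$ by a bounded number of flow boxes of $\nu^\circ$, and cut their base disks into pieces of diameter $\ell/c$. This yields a partition of $Y$ into $M\leq c\ell^{-2}$ Borel sets $Q_1,\dots,Q_M$, each inside a $\nu^\circ$-tube of radius $\ell$.

Let $\CE$ be the real span of the $u_j$ with $\omega_j\leq\Lambda$. Let $\CF$ be the orthogonal sum of the spaces $1_{Q_i}\CE$ in $L^2(Y)$. Then $\CE\subset\CF$ and $\dim\CF\leq cM\Lambda^3\leq c\Lambda^5$. A standard Gaussian vector $\xi\in\CF$ has $M$ independent components $1_{Q_i}\xi$, and $K\xi/R$ has the law of $f''$. Write
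\[ a_\xi=e^{K\xi/R}a^\circ ,\qquad H_\xi=\CD+\tfrac r2\gamma(a_\xi) ,\qquad n_\xi=n_{H_\xi} .\]

The ball $G=\{\|\xi\|\leq\Lambda^3\}$ has probability at least $1-e^{-\Lambda^5}$. For $\xi\in G$,
\begin{align}\label{eqn_small}
\|K\xi/R\|_{C^{10}}\leq c\Lambda^{15}/R\leq cR^{-\frac12} .
\end{align}
So the forms $a_\xi$ with $\xi\in G$ lie in a bounded family, and their Reeb directions $\nu_\xi$ are within $cR^{-1/2}$ of $\nu^\circ$. By Gronwall's inequality, the $\ell$-neighborhood of each $Q_i$ lies in a $\nu_\xi$-tube of radius $3\ell$.

\smallskip
(\emph{Step 2: changing few components})\; Put $m=L^2\sqrt M\leq cL^2/\ell$. Suppose that $\xi,\xi'\in G$ differ in at most $m$ components. At distance at least $\ell$ from the corresponding sets $Q_i$, \eqref{eqn_K} gives
\[ |H_{\xi'}-H_\xi|\leq c|K(\xi'-\xi)|\leq c_N\Lambda^6L^{-N}\leq\ell ,\]
if $N$ and $R$ are large. Apply Proposition \ref{prop_tube} with radius $3\ell$ and $E=3L$. For every closed interval $I'\subset[-3L,3L]$,
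\begin{align}\label{eqn_Lip}
n_{\xi'}\big((I')^{6\ell}\big)\geq n_\xi(I')-N_* ,\qquad N_*=c\,r\ell L^7 .
\end{align}

\smallskip
(\emph{Step 3: concentration})\; Let $n_*$ be a median of $n_\xi(I^{6\ell})$. The sets
\[ G\cap\{n_\xi(I^{6\ell})\leq n_*\}\qquad\text{and}\qquad G\cap\{n_\xi(I^{6\ell})\geq n_*\} \]
have probability at least $\frac14$. Call $\xi$ \emph{typical} if it lies in $G$ and within Hamming distance $m$ of both sets. By Talagrand's inequality, the set $B$ of atypical points has $\BP(B)\leq9e^{-L^4}$. By \eqref{eqn_Lip}, a typical $\xi$ satisfies
\begin{align}\label{eqn_typ}
n_\xi(I)\leq n_*+N_*\qquad\text{and}\qquad n_\xi(I^{12\ell})\geq n_*-N_* .
\end{align}

\smallskip
(\emph{Step 4: translating the spectrum})\; The contact condition gives $a^\circ(\nu^\circ)\geq1/c$. Let $v$ be the orthogonal projection of $2/a^\circ(\nu^\circ)$ to $\CE$, so that $\|v\|\leq c$. At a point $\xi\in G$, the derivative of $H_\xi$ in the direction $v$ is $\frac r{2R}(Kv)\gamma(a_\xi)$. By \eqref{eqn_K} and \eqref{eqn_small},
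\[ \tfrac r{2R}(Kv)\,a_\xi(\nu_\xi)=1+O(\Lambda^{-1}) .\]
By \eqref{eqn_pol}, every eigenvalue in $[-E_r,E_r]$ therefore has derivative $1+O(\Lambda^{-1})$ in the direction $v$.

Let $t$ be the center of $I$ minus the center of $J$, so that $|t|\leq4L$. Suppose that $\xi$ and $\xi+tv$ are both typical. The segment between them lies in $G$. Along it, an eigenvalue that ends in $I^{12\ell}$ moves by $t+O(\ell)$, and so it starts in $J$ if $|J|\geq|I|+c\ell$. With \eqref{eqn_typ} we conclude that
\[ n_\xi(J)\geq n_{\xi+tv}(I^{12\ell})\geq n_*-N_*\geq n_\xi(I)-2N_* .\]

The density of the law of $\xi+tv$ with respect to that of $\xi$ has second moment $e^{t^2\|v\|^2}\leq e^{cL^2}$. By the Cauchy--Schwarz inequality, the probability that $\xi$ or $\xi+tv$ is atypical is at most $\BP(B)+e^{cL^2}\BP(B)^{1/2}$. This is less than $e^{-L^3}$ for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_equi}}
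Fix an integer $N_0\geq20$ with $3/(N_0-1)\leq\eta$. Up to isomorphism there are countably many bundles $\BS$. So it is enough to fix $\BS$, a reference connection $A_*$ and an integer $k$, to work on the event $\|f\|_{C^{10}}\leq k$, and to consider the set $\mathfrak D$ of Dirac operators with
\[ \|\gamma\|_{C^{N_0}}+\|\gamma^{-1}\|_{C^0}+\|A-A_*\|_{C^{N_0}}\leq k .\]
In dimension three, a bounded subset of $C^{N_0}$ has an $\epsilon$-net for the $C^1$ norm with at most $\exp(c\epsilon^{-3/(N_0-1)})$ elements \cite{KT}. Hence $\mathfrak D$ contains a $\Lambda^{-1}$-net for the distance $d$ with at most $e^{cL}$ elements.

Consider the quadruples $(\CD,r,I,J)$ in which $\CD$ is in this net, $r\in[R-1,R]\cap\ell\BZ$, and $I,J$ are as in Proposition \ref{prop_one} with endpoints in $\ell\BZ$. There are at most $e^{cL}$ of them.

By \eqref{eqn_Lambda}, $\sigma_j^2\geq R^{-2}\zeta(\omega_j/\Lambda)^2$ for all $j$. So $f$ has the law of $f'+f''$, where $f'$ is a Gaussian series independent of $f''$. By \eqref{eqn_small}, $\|f''\|_{C^{10}}\leq1$ outside an event of probability $e^{-\Lambda^5}$. Condition on $f'$ with $\|f'\|_{C^{10}}\leq k+1$, and apply Proposition \ref{prop_one} to $a^\circ=e^{f'}a$. The probability that $\|f\|_{C^{10}}\leq k$ and that \eqref{eqn_equi} fails for some quadruple is at most
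\[ e^{-\Lambda^5}+e^{cL-L^3}\leq R^{-2} .\]
By the Borel--Cantelli lemma, almost surely this happens for only finitely many $R$.

Finally, take any $\CD\in\mathfrak D$ and any large $r$, and put $R=\lceil r\rceil$. By Lemma \ref{lem_stable}, passing to the nearest $\CD$ and $r$ of the quadruples moves the eigenvalues in $[-2L,2L]$ by at most $c\ell$. Enlarge $I$ and shrink $J$ by this amount, and round their endpoints to $\ell\BZ$. This gives \eqref{eqn_equi} with a larger constant. \qed

\section{Proof of the Main Theorem}\label{sec_proof}

\subsection{Proof of Theorem \ref{thm_general}}
Almost surely, Theorem \ref{thm_equi} holds for all rational $\eta\in(0,\frac1{10})$. Choose one with $8\eta\leq\varepsilon$. Write $n=n_H$ for $H=\CD+\frac r2\gamma(e^fa)$. By the definition of $h$,
\begin{align}\label{eqn_h}
\Tr h(\mu_0H)=\int_0^\infty\mu_0\rho(\mu_0x)\Big(n\big([0,x]\big)-n\big([-x,0)\big)\Big)\dd x .
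\end{align}
By Lemma \ref{lem_dos}, the range $x\geq L/2$ contributes at most $c_NrL^{-N}$.

Let $x\leq L/2$, and put $\epsilon=c\ell$ with the constant of Theorem \ref{thm_equi}. Apply \eqref{eqn_equi} to $I=[0,x]$ and $J=[-x-2\epsilon,-\epsilon]$, and then to $I=[-x,0]$ and $J=[0,x+\epsilon]$. This gives
\[ \big|n([0,x])-n([-x,0))\big|\leq c\,r\ell L^7+\#\{k:x\leq|\lambda_k|\leq x+2\epsilon\} .\]
By \eqref{eqn_dos}, the last term contributes at most $c\epsilon\sum_k(1+|\lambda_k|)^{-4}\leq cr\ell$ to \eqref{eqn_h}. Taking $N$ large, we get
\[ |\Tr h(\mu_0H)|\leq c\,r\ell L^7=c\,r\Lambda(\lceil r\rceil)^{-1+8\eta}\leq c\,r\Lambda(r)^{-1+\varepsilon} .\]
Since $r^{29/30}\leq r/\Lambda(r)$, Theorem \ref{thm_det} completes the proof. \qed

\subsection{Choice of the coefficients}
For assertion (i) of the Main Theorem, take $\sigma_j=(1+\omega_j)^{-s}$ and $\Lambda(r)=r^{1/s}-1$. By Weyl's law, $f\in H^t$ almost surely for $t<s-\frac32$. This gives \eqref{eqn_f} and the stated regularity.

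For assertion (ii), we may assume that $\delta\leq1$. Put
\[ \Lambda(r)=\sup_{3\leq t\leq r}\max\big\{t^{2\delta(t)},e^{\sqrt{\log t}}\big\} ,\qquad \sigma_j^{-1}=\inf\{r\geq3:\Lambda(r)\geq\omega_j\} .\]
Then $\Lambda(r)\leq c_Nr^{1/N}$ for every $N$, and \eqref{eqn_Lambda} holds. It follows that $\sigma_j\leq(c_N/\omega_j)^N$ for every $N$, so $f$ is almost surely smooth. Theorem \ref{thm_general} with $\varepsilon=\frac12$ bounds the error by $cr\Lambda(r)^{-1/2}\leq cr^{1-\delta(r)}$. \qed

\begin{rmk}\label{rmk_TW}
The factor $e^f$ cannot be omitted. Let $a$ be a Thurston--Winkelnkemper form, with the metric and connection of \cite[Theorem 2.2]{T2}. For $r$ in an arithmetic progression, the last paragraph of \cite[\S A.1]{T2} gives at least $r/c$ sections, in distinct Fourier modes, which $\CD_r$ annihilates up to an exponentially small error. By \eqref{eqn_pol}, all small eigenvalues increase with $r$ at a rate bounded below. So for any fixed $\epsilon>0$ and large such $r$, the spectral flow rises by at least $r/c$ on $[r-\epsilon,r+\epsilon]$, while $W_a$ changes by $O(\epsilon r)$. Thus $\sfa_a-W_a$ is not $o(r)$.
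\end{rmk}

\begin{rmk}\label{rmk_open}
One would like an error $O(r^{1-\delta})$, with a fixed $\delta>0$, for almost every smooth contact form. We can neither prove nor disprove this. Smoothness of $f$ forces $\Lambda(r)=r^{o(1)}$ in \eqref{eqn_Lambda}. Assertion (ii) reaches every rate of this kind, and so a fixed power would need a different argument.
\end{rmk}

\appendix
\section{Computations on the Local Models}

\subsection{Dependence on the coefficients}
\begin{lem}\label{lem_smooth}
Let $H(w)=\sum_jG_j(w)\,i\pl_j+V(w)$ be formally self-adjoint operators on $\mathbb C^2$-valued functions on $\BR^3/(8\BZ)^3$, with $|G_j-\gamma_j|\leq\frac1{10}$. Let $T\geq1$. Suppose that $G_j$, $V/T$ and their derivatives of order at most three in the parameter $w$ are continuous in $w$ and bounded by $c_0$ in $C^5$. Then, for a Schwartz function $F$, the kernel value $F(H(w))(0,0)$ has $w$-derivatives of order at most three bounded by $cT^6$. The constant depends only on $c_0$ and $F$.
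\end{lem}

\begin{proof}
Give the Sobolev space $\CH^m$ the norm $\|(T^2-\sum\pl_j^2)^{m/2}\psi\|$. Ellipticity gives $\|\psi\|_{\CH^1}\leq c\|(H+iT)\psi\|$. By commuting with derivatives and by duality, the norm of $\CH^m$ is equivalent to $\|(H+iT)^m\psi\|$ for $-2\leq m\leq5$, uniformly in $T$. Hence $e^{isH}$ is uniformly bounded on these spaces. The $w$-derivatives of $H$ are uniformly bounded from $\CH^{m+1}$ to $\CH^m$. Write
\[ F(H)=\int F_1(s)\,e^{isH}(H+iT)^{-7}\dd s ,\qquad\int|F_1(s)|(1+|s|)^3\dd s\leq cT^7 .\]
Differentiating the resolvent in $w$ does not change its order. By Duhamel's formula, each derivative of $e^{isH}$ costs one order and a factor $1+|s|$. So the derivatives of $F(H)$ of order at most three map $\CH^{-2}$ to $\CH^2$ with norm at most $cT^7$. The delta function has $\CH^{-2}$ norm at most $cT^{-1/2}$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem_local}}\label{ap_local}
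(\emph{The constant field})\; Let $H_B$ be the Dirac operator on $\BR^3$ with constant magnetic field $B$. Then
\begin{align}\label{eqn_Landau}
\tr q(H_B)(0,0)=0\qquad\text{and}\qquad\tr\big(\gamma_j\,\rho(H_B)(0,0)\big)=\frac{B_j}{4\pi^2} .
\end{align}
To see this, rotate $B$ to $(0,0,b)$ with $b>0$. A Fourier transform in the third variable turns $H_B$ into $\xi\gamma_3+H_\perp$, where $H_\perp$ anticommutes with $\gamma_3$. The even function $\rho(H_B)$ is a function of $\xi^2+H_\perp^2$, and so it commutes with $\gamma_3$. In its trace against $\gamma_3$ the non-zero Landau levels cancel in pairs. The kernel of $H_\perp$ has $\gamma_3=1$ and density $b/2\pi$, and contributes $\frac b{4\pi^2}\int\rho$. This proves the second formula. The first follows from $q(H_B)=H_B\rho(H_B)$, since $H_\perp$ is off-diagonal and the remaining term is odd in $\xi$.

\smallskip
(\emph{Rescaling})\; Take normal coordinates $x$ at $p$. Trivialize $\BS$ by $\nabla$-parallel transport along rays, conjugate by the square root of the volume density, and put $x=\mu y$. Then $\mu\CD_r$ becomes $H(\mu,\tau)$, where
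\[ H(\theta,\tau)=\sum_jG_j(\theta y)\Big(i\pl_j+\tau\int_0^1t\,\big(\iota_y\dd a(t\theta y)\big)_j\,\dd t\Big)+\theta V_0(\theta y) .\]
Here $G_j(x)=\gamma_j+O(|x|^2)$ and $V_0(x)=O(|x|)$ depend only on $\CD$.

Let $F$ be $\rho$ or $q$. By finite propagation speed, $k_F(\theta,\tau)=F(H(\theta,\tau))(0,0)$ depends only on the coefficients in $\{|y|<2\}$. Cut off the difference from the free operator symmetrically in $\{2\leq|y|\leq3\}$. For $|\theta|\leq\mu_0$, Lemma \ref{lem_smooth} then shows that the derivatives of $k_F$ of order at most three are bounded by $c(1+\tau)^6$. Also,
\[ F(\mu\CD_r)(p,p)=\mu^{-3}k_F(\mu,\tau) .\]

\smallskip
(\emph{Assertions} (i) \emph{and} (ii))\; We have $\pl_\theta H(0,0)=0$. With \eqref{eqn_Landau}, this gives $\tr k_q(\mu,0)=O(\mu^2)$, which is (ii). For bounded $r$ it also gives
\[ k_\rho(\mu,\tau)=k_\rho(0,0)+\tfrac12\mu^2\pl_\theta^2k_\rho(0,0)+\tau\pl_\tau k_\rho(0,0)+O(\mu^3) ,\]
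where the second term is linear in $\pl_\theta^2H(0,0)$. Now $\frac12\pl_\theta^2H(0,0)$ is the sum of a term linear in the Riemann tensor and the potential of the constant field $\frac i2{*F_A}(p)$.

Consider the vector with components $\tr(\gamma_jk_\rho)$. The free term and the Riemann tensor contribute nothing to it. Indeed, this vector is $\mathrm{SO}(3)$-equivariant, and neither the scalars nor the curvature tensors contain the vector representation. By \eqref{eqn_Landau}, the vector therefore equals $\frac{\mu^2}{8\pi^2}*(r\,\dd a+iF_A)+O(\mu^3)$. This proves (i).

\smallskip
(\emph{Assertion} (iii))\; Put $k(\theta,\tau)=\tr k_q(\theta,\tau)-\tr k_q(\theta,0)$. Then $k(0,\tau)=0$ by \eqref{eqn_Landau}, and $|\pl_\theta^2k|\leq c\tau(1+\tau)^6$.

For $B\in\BR^3$ and a traceless matrix $S$, consider the flat Dirac operator with magnetic field $B+\theta Sy$. Let $\Psi(B;S)$ be the $\theta$-derivative, at $\theta=0$, of the trace of the kernel of $q$ of this operator at $(0,0)$. With $\mathbf B=*\dd a$ we have $\pl_\theta k(0,\tau)=\tau\Psi(\tau\mathbf B;\nabla\mathbf B)$ at $p$. Taylor's formula gives
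\[ Z(\mu)=\frac r2\int_Y\Psi(\tau\mathbf B;\nabla\mathbf B)+O\big(r\mu(1+\tau)^6\big) .\]

The function $\Psi$ is linear in $S$, of class $C^1$ in $B$, and rotation invariant. The traceless matrices form the sum of the representations of spin one and spin two. So they carry no invariant linear form, and $\Psi(0;\cdot)=0$. They carry a two dimensional space of linear forms invariant under the rotations about a given axis. Hence, with $\hat B=B/|B|$,
\[ \Psi(B;S)=\kappa(|B|)\,\langle\hat B,\curl(Sy)\rangle+\kappa_1(|B|)\,\langle\hat B,S\hat B\rangle ,\]
where $\kappa$ and $\kappa_1$ are continuous and are $O(x)$ at $0$.

On $Y$, the first term gives $\kappa(\tau|\dd a|)\,|\dd a|\,\nu\wedge\dd\nu$. The second is $\kappa_1(\tau|\mathbf B|)\,\nu(|\mathbf B|)$, which is the derivative along $\mathbf B$ of a function of $|\mathbf B|$. Its integral vanishes because $\mathbf B$ is divergence free. This proves (iii). \qed

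\subsection{The round sphere}\label{ap_sphere}
On the unit sphere $\mathrm{SU}(2)$, take an oriented orthonormal left invariant frame with $[e_1,e_2]=-2e_3$ and its cyclic permutations. Let $a$ be dual to $e_3$, so that $\dd a=2*a$. The operators $J_k=-\frac i2e_k$ are angular momenta, and the spin Dirac operator gives
\[ \CD_r=-2\sum_k\gamma_kJ_k-\tfrac32+\tfrac r2\gamma_3 .\]
The representation of spin $j$ occurs with multiplicity $2j+1$. On its tensor product with $\mathbb C^2$, the operator commutes with $J_3+\frac12\gamma_3$, and splits into blocks of size one and two. The eigenvalues are
\[ \pm\tfrac r2-2j-\tfrac32\qquad\text{and}\qquad-\tfrac12\pm\sqrt{(\tfrac r2-2m-1)^2+4(j-m)(j+m+1)} ,\]
where $m=-j,\dots,j-1$. The square root is always at least $2$. For $r\geq16$ it is at least $r^{1/2}$: use the first summand if $2m+1\leq r/4$, and the second otherwise.

So the only eigenvalues that cross zero are $\frac r2-n-\frac12$, with multiplicity $n=2j+1\geq1$. For $r=2N+2$, the spectral flow is $N(N+1)/2=r^2/8-r/4$. For such $r$, these eigenvalues are the half-integers $x\leq N-\frac12$, with multiplicity $N+\frac12-x$. Since $h$ is odd and rapidly decreasing, they contribute $O(1)$ to $\Tr h(\mu_0\CD_r)$. The other eigenvalues have modulus at least $r^{1/2}-\frac12$, and contribute $O(1)$ by Lemma \ref{lem_dos}. This proves \eqref{eqn_sphere}.

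\end{document}
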